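\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}
\newtheorem*{introA}{Theorem~\ref{main}}
\newtheorem*{introB}{Theorem~\ref{topos}}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\PC}{{\mathcal P\mathcal C}}
\newcommand{\Der}{{\mathbf D}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\QCoh}{QCoh}
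\DeclareMathOperator*{\colim}{colim}

\title[Filtered colimits and enriched accessibility]{Filtered colimits in the theory of enriched accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dualities for accessible categories enriched over a base $\V$ are formulated with flat colimits, while in practice accessibility is checked with filtered colimits. We compare the two for abelian bases and for topoi. If $\V$ is a Grothendieck category with finitely presentable unit and enough dualizable objects, then all flat weights are filtered colimits of Cauchy weights if and only if the unit is compact in the derived category of $\V$. A nilpotence condition gives the answer for every regular cardinal. In particular, Lazard's theorem holds on every quasi-projective scheme. Over chain complexes, and over the representations of any affine group scheme over a field, a $\V$-category is accessible if and only if it is conically accessible and Cauchy complete. This equivalence is false in general: over a connected topos it holds exactly when the topos is local.
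\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A presheaf is flat exactly when it is a filtered colimit of representables. By the theorem of Govorov and Lazard \cite{Laz}, a module is flat exactly when it is a filtered colimit of finitely generated projectives. Facts of this kind give finitely accessible categories two descriptions. They are generated under filtered colimits by finitely presentable objects, which is how one recognizes them. They are also categories of flat functors, which is why they can be sketched and why they are dual to presheaf categories \cite{MP}.

Over a base of enrichment $\V$ the two descriptions lead to two notions. The \emph{accessible} $\V$-categories of Borceux, Quinteiro and Rosick\'y \cite{BQ,BQR} are defined by flat colimits. They carry the general theory, including the duality theorem of Tendas \cite{Ten}, which unifies those of Gabriel--Ulmer, Diers, and Makkai--Par\'e. The \emph{conically accessible} $\V$-categories are defined by filtered colimits, and are much easier to detect. One difference is unavoidable: absolute colimits are flat, so accessible $\V$-categories are Cauchy complete. The problem is whether this is the only difference. It has two forms.
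\begin{enumerate}
\item[(A)] Given a regular cardinal $\alpha$, is every $\alpha$-flat weight an $\alpha$-filtered colimit of Cauchy weights?
\item[(B)] Is every Cauchy complete and conically accessible $\V$-category accessible?
\end{enumerate}
When (A) holds we call $\V$ an \emph{$\alpha$-Lazard} base. These are precisely the bases over which the duality of \cite{Ten} holds with filtered colimits in place of flat ones (Proposition~\ref{duality}).

Lack and Tendas \cite{LT1} gave two sets of sufficient conditions for (A), and hence for (B). The first covers bases such as categories and simplicial sets, and the second covers modules and graded modules. In both the unit is regular projective. They also showed that (A) can fail, for sets with a group action. We know of no earlier necessary and sufficient condition for (A), and of no counterexample to (B).

\emph{We answer (A) for every abelian base with the resolution property and for every Grothendieck topos. We answer (B) for every connected topos, where it usually fails, and we prove it for the standard bases of homological algebra and representation theory, even where (A) fails.}

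Say that $\V$ has the \emph{resolution property} if it is a Grothendieck abelian category, its unit $I$ is finitely presentable, and its dualizable objects generate. An epimorphism $D\to I$ with kernel $K$ determines a class $\xi_D\in\Ext^1(I,K)$, and the unit is projective when all these classes vanish. What matters for (A) is only their nilpotence.

\begin{introA}
Let $\V$ have the resolution property and let $\alpha$ be a regular cardinal. The following are equivalent:
\begin{enumerate}
\item $\V$ is $\alpha$-Lazard;
\item for every family of epimorphisms $(D_i\to I)_{i<\alpha}$ with dualizable domains, there are $i_1<\dots<i_n$ with $\xi_{D_{i_1}}\otimes\dots\otimes\xi_{D_{i_n}}=0$.
\end{enumerate}
For $\alpha=\aleph_0$ they are further equivalent to:
\begin{enumerate}
\item[(3)] $I$ is compact in the derived category $\Der(\V)$.
\end{enumerate}
\end{introA}

The theorem has content already for weights on the unit $\V$-category. It shows that on a quasi-compact semi-separated scheme with enough vector bundles, every flat quasi-coherent sheaf is a filtered colimit of vector bundles (Corollary~\ref{schemes}). This was known for nonsingular curves and surfaces \cite{CB}. For more general schemes, the results we know of either use countably presented flat sheaves \cite{EGO,PS} or impose a semi-flatness condition \cite{Bak}.

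Condition (2) fails for every $\alpha$ over chain complexes. However, a weaker form of it is enough for (B) (Theorem~\ref{descent}). We deduce (B) for dg-categories, for the representations of any affine group scheme over a field, and for quasi-coherent sheaves on algebraic stacks over a field with the resolution property. Over a topos there is no such gap between the two questions.

\begin{introB}
A Grothendieck topos $\V$ is $\alpha$-Lazard if and only if its terminal object is projective. If $\V$ is connected, this holds if and only if every Cauchy complete and conically accessible $\V$-category is accessible.
\end{introB}

Thus (B) fails over directed graphs, over $G$-sets for any nontrivial group $G$, and over sheaves on an interval.

Some ingredients come from elsewhere. Our test weights (Example~\ref{chain}) are modelled on the example of \cite{LT1}, and our locally Cauchy morphisms are a variant of trace-class maps, as used in \cite{Sch}. Nilpotence of $\xi_D$ is analogous to descendability \cite{Mat}. Compactness of the unit is a familiar condition for stacks \cite{HR}. The use of well-orders against (B) was suggested by Malitz's counterexample to infinitary interpolation \cite{Mal}.

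\medskip\noindent
{\bf Outline.} Section~\ref{setting} relates the two questions to duality and constructs flat weights over an arbitrary base. Section~\ref{char} proves the main theorems for bases with the resolution property, and Section~\ref{examples} applies them. Section~\ref{topoi} treats topoi.

\section{Our setting}\label{setting}

\subsection{Background}

The base $\V=(\V_0,\otimes,I)$ is symmetric monoidal closed and locally $\lambda$-presentable as a closed category \cite{Kel2}. The letters $\alpha,\beta$ denote regular cardinals $\geq\lambda$. Our reference for enrichment is \cite{Kel1}. For a small $\V$-category $\C$ we put $\PC=[\C\op,\V]$ and call its objects \emph{weights}. We write $y$ for the Yoneda embedding, $[X,Y]$ for the hom-objects of $\PC$, and $M*H$ for the colimit of $H$ weighted by $M$.

A weight $M$ is \emph{$\alpha$-flat} if $M*-\colon[\C,\V]\to\V$ preserves $\alpha$-small limits. It is \emph{Cauchy} if $M*-$ preserves all small limits, or equivalently if $[M,-]$ preserves all small colimits. Colimits weighted by Cauchy weights are called \emph{absolute}, since every $\V$-functor preserves them, and a $\V$-category which has them is \emph{Cauchy complete} \cite{KS}. Filtered colimits are always conical, and $\alpha$-filtered colimits are $\alpha$-flat.

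The $\V$-category $\PC$ is locally $\alpha$-presentable. Its $\alpha$-presentable objects form the closure of the representables under $\alpha$-small colimits \cite{Kel2}, and they include the Cauchy weights. We use two standard consequences.
\begin{enumerate}
\item[(F1)] If $M$ is $\alpha$-flat and $X$ is $\alpha$-presentable, the canonical map $M*[X,y-]\to[X,M]$ is invertible. This is clear for representable $X$, and both sides send $\alpha$-small colimits in $X$ to limits.
\item[(F2)] A weight $M$ is an $\alpha$-filtered colimit of Cauchy weights if and only if every morphism from an $\alpha$-presentable weight to $M$ factors through a Cauchy weight. Indeed, this condition makes the Cauchy weights cofinal in the canonical $\alpha$-filtered diagram of $M$.
\end{enumerate}

\begin{Def}
The base $\V$ is \emph{$\alpha$-Lazard} if, for every small $\C$, every $\alpha$-flat weight on $\C$ is an $\alpha$-filtered colimit of Cauchy weights.
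\end{Def}

\subsection{Accessibility and duality}

A $\V$-category $\A$ is \emph{$\alpha$-accessible} if it has $\alpha$-flat colimits and a set of objects $A$, with $\A(A,-)$ preserving them, of which every object is an $\alpha$-flat colimit. Replacing ``flat'' by ``filtered'' throughout defines the \emph{conically $\alpha$-accessible} $\V$-categories. Omitting $\alpha$ means ``for some $\alpha$''. We recall the following from \cite{BQR} and \cite[Section~3]{LT2}.
\begin{enumerate}
\item[(F3)] The $\alpha$-accessible $\V$-categories are those equivalent to the $\V$-category $\mathrm{Flat}_\alpha(\C)$ of $\alpha$-flat weights on a small $\C$. An object of $\mathrm{Flat}_\alpha(\C)$ whose hom-functor preserves $\alpha$-flat colimits is a Cauchy weight.
\item[(F4)] An accessible $\V$-category is Cauchy complete and conically accessible. A conically accessible one is conically $\alpha$-accessible for arbitrarily large $\alpha$.
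\end{enumerate}

\begin{lema}\label{saturation}
Suppose that every $\alpha$-flat weight lies in the closure of the representables under absolute and $\alpha$-filtered colimits. Let $\A$ be Cauchy complete with $\alpha$-filtered colimits. Then $\A$ has $\alpha$-flat colimits, and they are preserved by every $\V$-functor that preserves $\alpha$-filtered colimits. In particular, if $\A$ is conically $\alpha$-accessible then it is $\alpha$-accessible.
\end{lema}
\begin{proof}
Let $H\colon\C\to\A$ be a diagram and let $F\colon\A\to\B$ preserve $\alpha$-filtered colimits. Consider the weights $M$ for which $M*H$ exists and is preserved by $F$. They include the representables. Since $M*H$ is cocontinuous in $M$, they are closed under absolute and $\alpha$-filtered colimits. For the last claim take $F=\A(A,-)$.
\end{proof}

Let $\Psi$ be a weakly sound class of weights in the sense of \cite{Ten}, and let $\Psi^+$ consist of the weights whose colimits commute with $\Psi$-limits in $\V$. The main theorem of \cite{Ten} states that homming into $\V$ gives a biequivalence
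\[
\alpha\text{-}\mathbf{Acc}_\Psi\simeq\Psi^+\text{-}\mathbf{Free}_\alpha\op
\]
whose unit and counit are evaluation. On the left are the $\alpha$-accessible $\V$-categories with $\Psi$-limits, and the $\V$-functors preserving these limits and $\alpha$-flat colimits. On the right are the $\alpha$-complete free $\Psi^+$-cocompletions of small $\V$-categories, and the $\V$-functors preserving $\alpha$-small limits and $\Psi^+$-colimits. For $\Psi=\emptyset$, the dual of $[\C,\V]$ is $\mathrm{Flat}_\alpha(\C)$.

Define $\alpha\text{-}\mathbf{cAcc}_\Psi$ in the same way as the left-hand side, using Cauchy complete conically $\alpha$-accessible $\V$-categories and $\alpha$-filtered colimits.

\begin{prop}\label{duality}
The following are equivalent:
\begin{enumerate}
\item $\V$ is $\alpha$-Lazard;
\item for every weakly sound $\Psi$, homming into $\V$ gives a biequivalence between $\alpha\text{-}\mathbf{cAcc}_\Psi$ and $\Psi^+\text{-}\mathbf{Free}_\alpha\op$ whose unit and counit are evaluation.
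\end{enumerate}
\end{prop}
\begin{proof}
Given (1), Lemma~\ref{saturation} and (F3) show that $\alpha\text{-}\mathbf{cAcc}_\Psi=\alpha\text{-}\mathbf{Acc}_\Psi$, so (2) is the theorem just recalled. Assume (2) for $\Psi=\emptyset$. Then $\A=\mathrm{Flat}_\alpha(\C)$ is conically $\alpha$-accessible. Moreover every $\V$-functor $\A\to\V$ preserving $\alpha$-filtered colimits has the form $-*F$, and so preserves $\alpha$-flat colimits. By (F3), the generating objects of $\A$ are Cauchy weights.
\end{proof}

\subsection{Covers and flat weights}

A \emph{cover} is a regular epimorphism $p\colon D\to I$. For any two covers the square
\begin{equation}\label{pushout}
\begin{tikzcd}
D'\otimes D \ar[r,"p'\otimes D"] \ar[d,"D'\otimes p"'] & D \ar[d,"p"]\\
D' \ar[r,"p'"'] & I
\end{tikzcd}
\end{equation}
is a pushout. To see this, let $a\colon D\to Z$ and $a'\colon D'\to Z$ form a cocone, and write $p$ as the coequalizer of $r_0,r_1\colon R\to D$. The maps $ar_0$ and $ar_1$ agree after composition with the epimorphism $p'\otimes R$, so $a=tp$ for a unique $t$. Then $a'=tp'$ because $D'\otimes p$ is an epimorphism.

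\begin{Def}
A morphism of weights $f\colon X\to Y$ is \emph{$D$-Cauchy}, for a cover $p\colon D\to I$, if $p\otimes f\colon D\otimes X\to Y$ factors through a Cauchy weight. It is \emph{locally Cauchy} if it is $D$-Cauchy for some cover.
\end{Def}

A composite is $D$-Cauchy as soon as one of its factors is.

\begin{lema}\label{local}
Let $M=\colim X_i$ be an $\alpha$-filtered colimit of weights. If for each $i$ some transition map $X_i\to X_j$ is locally Cauchy, then $M$ is $\alpha$-flat. In particular, a weight whose identity is locally Cauchy is a Cauchy weight.
\end{lema}
\begin{proof}
Let $\{W,H\}$ be an $\alpha$-small limit in $[\C,\V]$, and consider the comparison
\[
\theta_X\colon FX=X*\{W,H\}\longrightarrow\{W,X*H\}=GX .
\]
Both $F$ and $G$ preserve $\alpha$-filtered colimits, and $\theta$ is invertible at Cauchy weights. Given $f\colon X\to Y$ such that $p\otimes f$ factors through a Cauchy weight $P$, the composite
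\[
s\colon D\otimes GX\to G(D\otimes X)\to GP\cong FP\to FY
\]
satisfies $\theta_Ys=p\otimes Gf$ and $s(D\otimes\theta_X)=p\otimes Ff$.

Let $g\colon Y\to Z$ be $D'$-Cauchy, with corresponding map $s'$. The maps $Fg\circ s$ and $s'(D'\otimes Gf)$ agree on $D'\otimes D\otimes GX$, where both equal $s'(D'\otimes\theta_Ys)$. By \eqref{pushout} they induce $t\colon GX\to FZ$. Cancelling $p$ gives $\theta_Zt=G(gf)$ and $t\theta_X=F(gf)$.

So for each $i$, the naturality square of $\theta$ at some transition map $X_i\to X_k$ has a diagonal. A map of filtered diagrams of sets with this property induces a bijection on colimits. Applying $\V_0(A,-)$ for all $\alpha$-presentable $A$, we find that $\theta_M$ is invertible. For the last claim, use a constant diagram and all $\alpha$.
\end{proof}

\begin{es}\label{chain}
Let $(p_j\colon D_j\to I)_{j<\alpha}$ be covers. Their \emph{chain} is the $\V$-category $\C$ whose objects are the ordinals $j<\alpha$, with
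\[
\C(i,j)=D_j\ \ (i<j),\qquad \C(j,j)=I,\qquad \C(i,j)=0\ \ (i>j),
\]
where $0$ is the initial object. For $i<j<k$, composition is $D_k\otimes p_j\colon D_k\otimes D_j\to D_k$. Let $M$ be the weight with constant value $I$ on which $\C(i,j)$ acts by $p_j$, for $i<j$.

This weight is $\alpha$-flat. Let $M_j$ agree with $M$ at the objects $i<j$ and be $0$ elsewhere, so that $M=\colim_{j<\alpha}M_j$. The representable $yj$ agrees with $D_j\otimes M$ below $j$. This gives a factorization
\[
D_j\otimes M_j\to yj\to M_{j+1},
\]
which shows that $M_j\to M_{j+1}$ is $D_j$-Cauchy. Now apply Lemma~\ref{local}.
\end{es}

\section{The characterization}\label{char}

\begin{Def}
The base $\V$ has the \emph{resolution property} if $\V_0$ is a Grothendieck abelian category, $I$ is finitely presentable, and the dualizable objects generate $\V_0$.
\end{Def}

We assume this throughout the section. Dualizable objects are then finitely presentable, and we can take $\lambda=\aleph_0$. They are exactly the Cauchy weights on the unit $\V$-category. For any small $\C$, the underlying category of $\PC$ is Grothendieck abelian, with pointwise kernels and cokernels. Cauchy weights are finitely presentable, are closed under finite direct sums and under tensoring with dualizable objects, and so generate. Therefore:
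\begin{enumerate}
\item[$(*)$] if $Y\to P$ is an epimorphism and $P$ is Cauchy, there is a morphism $P'\to Y$, with $P'$ Cauchy, whose composite to $P$ is an epimorphism.
\end{enumerate}
In particular every cover is refined by one with dualizable domain. \emph{In this section and the next, all covers have dualizable domain.}

\begin{lema}\label{kernels}
Let $0\to X\xrightarrow{i}Y\xrightarrow{q}P\to0$ be an exact sequence of weights with $P$ Cauchy. Then $X$ is Cauchy if and only if $Y$ is. Moreover, a short exact sequence of dualizable objects stays exact after dualizing, and after tensoring with any object.
\end{lema}
\begin{proof}
The map $[P,Y]\to[P,P]$ is an epimorphism. Pulling it back along the identity of $P$ and using $(*)$, we obtain a cover $p\colon D\to I$ and $s\colon D\otimes P\to Y$ with $qs=p\otimes P$. So there is $r\colon D\otimes Y\to X$ with
\[
p\otimes Y=ir+s(D\otimes q),\qquad p\otimes X=r(D\otimes i).
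\]
Thus $p\otimes Y$ factors through $X\oplus(D\otimes P)$, and $p\otimes X$ factors through $D\otimes Y$. The first claim follows from Lemma~\ref{local}.

Now let $X,Y,P$ be dualizable objects. Transposing $r$ shows that $p\otimes X^*$ factors through $i^*$, so $i^*$ is an epimorphism. Since $[-,N]$ is left exact, the sequence
\[
0\to P^*\otimes N\to Y^*\otimes N\to X^*\otimes N\to0
\]
is exact for every $N$. Take $N=I$, and then apply the same argument to the dual sequence.
\end{proof}

The dualizable objects therefore form an exact category $\V_d$, and $\Der^b(\V_d)$ is a tensor triangulated category in which every object has a dual. By $(*)$ and the dual of \cite[Theorem~12.1]{Kell}, the functor $\Der^b(\V_d)\to\Der(\V)$ is fully faithful. A cover $D\to I$ with kernel $K$ gives exact sequences
\[
0\to K\to D\to I\to0,\qquad 0\to I\to D^*\to K^*\to0 .
\]
We denote their classes by $\xi_D\colon I\to K[1]$ and $\delta_D\colon K^*\to I[1]$. These are transposes of each other, up to sign. For an indexed cover $D_r$ we write $p_r,K_r,\xi_r,\delta_r$.

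\begin{lema}\label{factor}
Let $f\colon X\to M$, with $X$ $\alpha$-presentable and $M$ $\alpha$-flat. Then $f$ is $D$-Cauchy for some cover $D$. For any such $D$, it factors as $X\to X'\to M$ with $X'$ $\alpha$-presentable and $X\to X'$ $D$-Cauchy.
\end{lema}
\begin{proof}
Choose an epimorphism $\bigoplus_sP_s\to M$ with each $P_s$ Cauchy. Applying $-*[X,y-]$ and (F1) gives an epimorphism $\bigoplus_s[X,P_s]\to[X,M]$. By $(*)$, the element $f\colon I\to[X,M]$ lifts after restriction to some cover $D$. The lift lands in a finite subsum, so $p\otimes f$ factors through a finite sum $P$ of the $P_s$. For the second claim, given a factorization of $p\otimes f$ through a Cauchy weight $P$, let $X'$ be the pushout of $X\leftarrow D\otimes X\to P$.
\end{proof}

The next proposition glues local factorizations into a global one.

\begin{prop}\label{glue}
Let $X_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}X_n$ be morphisms of weights, where $n\geq1$ and each $f_r$ is $D_r$-Cauchy. Let $u\colon A\to B$ be a morphism of dualizable objects with $\xi_1\otimes\dots\otimes\xi_n\otimes u=0$. Then $u\otimes(f_n\cdots f_1)$ factors through a Cauchy weight.
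\end{prop}
\begin{proof}
We omit $\otimes$ between objects, and use the hypothesis in the transposed form $\delta_1\otimes\dots\otimes\delta_n\otimes u=0$. Transposing a factorization of $p_1\otimes f_1$ and tensoring with $A$, we factor $p_1^*\otimes A\otimes f_1$ as
\[
AX_0\xrightarrow{\ a\ }P\xrightarrow{\ b\ }D_1^*AX_1
\]
with $P$ Cauchy. If $n=1$, the hypothesis says that $u$ extends along $A\to D_1^*A$, and we are done. Let $n\geq2$ and argue by induction.

We first construct a commutative diagram of dualizable objects with exact rows
\[
\begin{tikzcd}
0\ar[r]&A\ar[r]\ar[d,"u"']&D_1^*A\ar[r,"\pi"]\ar[d,"u'"']&K_1^*A\ar[r]\ar[d,"u''"]&0\\
0\ar[r]&B\ar[r]&B'\ar[r]&B''\ar[r]&0
\end{tikzcd}
\]
such that $\delta_2\otimes\dots\otimes\delta_n\otimes u''=0$. Put $L=K_2^*\cdots K_n^*K_1^*A$ and
\[
w=\delta_2\otimes\dots\otimes\delta_n\otimes K_1^*\otimes u\ \in\ \Ext^{n-1}(L,K_1^*B).
\]
Up to sign and symmetry, the connecting map of $0\to B\to D_1^*B\to K_1^*B\to0$ sends $w$ to $\delta_1\otimes\dots\otimes\delta_n\otimes u=0$. So $w$ lifts to some $v\in\Ext^{n-1}(L,D_1^*B)$.

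Regard $v$ as a class in $\Ext^{n-1}(I,L^*D_1^*B)$. Since $n-1\geq1$, it vanishes after pullback along some epimorphism onto $I$, hence along some cover $E\to I$. Equivalently, the map $D_1^*B\to B':=E^*D_1^*B$ sends $v$ to zero. As $D_1E\to I$ is a cover, $B\to B'$ is a monomorphism with dualizable cokernel $B''$. Let $u'$ and $u''$ be $D_1^*\otimes u$ and $K_1^*\otimes u$, followed by the induced maps to $B'$ and $B''$. Then $\delta_2\otimes\dots\otimes\delta_n\otimes u''$ is the image of $v$ under $D_1^*B\to B'\to B''$, which is zero.

Put $g=f_n\cdots f_2$. By induction, $u''\otimes g$ factors as
\[
K_1^*AX_1\xrightarrow{\ c\ }P''\xrightarrow{\ d\ }B''X_n
\]
with $P''$ Cauchy. The lower row stays exact after tensoring with $X_n$. Pulling it back along $d$ gives an exact sequence
\[
0\to BX_n\to Y\to P''\to0 .
\]
The maps $(u'\otimes g)b$ and $c\pi b$ define a morphism $P\to Y$. Since $\pi ba=0$, its composite with $a$ is $u\otimes gf_1$ followed by the inclusion of $BX_n$. By $(*)$ we can extend it to $P\oplus P'\to Y$, with $P'$ Cauchy, so that the composite to $P''$ is an epimorphism. The kernel of that composite is Cauchy by Lemma~\ref{kernels}, and $u\otimes gf_1$ factors through it.
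\end{proof}

Conversely, products of the classes $\xi_D$ obstruct such factorizations.

\begin{prop}\label{obstruct}
Let $M$ be the weight of Example~\ref{chain} on the chain $\C$ of covers $(D_j)_{j<\alpha}$. If $M$ is a filtered colimit of Cauchy weights, then $\xi_{j_1}\otimes\dots\otimes\xi_{j_n}=0$ for some $j_1<\dots<j_n$.
\end{prop}
\begin{proof}
Define $N,\bar N\colon\C\to\V$ by $N(j)=D_j$ and $\bar N(j)=I$. For $j<k$, the object $\C(j,k)$ acts on them by $D_k\otimes p_j$ and by $p_k$ respectively. The $p_j$ form a morphism $N\to\bar N$, and the identities of $I$ define a map $M*\bar N\to I$.

The coprojections $D_0\to M*N$ and $D_1\to M*N$ agree on $D_1\otimes D_0$. By \eqref{pushout} they induce a section of $M*N\to M*\bar N\to I$. Since $I$ is finitely presentable, there is a Cauchy weight $Q$ with a map $Q\to M$ such that the composite
\[
e_0\colon Q*N\to Q*\bar N\to I
\]
also has a section.

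Write $Q$ as a quotient of $\bigoplus_{r=1}^nE_r\otimes yj_r$, with $j_1<\dots<j_n$. Then $Q*-$ annihilates every $\V$-functor which vanishes at $j_1,\dots,j_n$. Being exact, it inverts every morphism which is invertible at these objects.

Put $N_0=N$. For $1\leq r\leq n$, let $N_r\subseteq N$ agree with $N$ at the objects $j>j_r$ and vanish elsewhere; thus $Q*N_n=0$. Let $S_r$ have value $I$ at $j_r$ and vanish elsewhere. Then $K_{j_r}\otimes S_r$ is a subfunctor of $N_{r-1}$, and we denote the quotient by $N'_r$. We have morphisms $N_{r-1}\to N'_r\supseteq N_r$ over $\bar N$. In the square
\[
\begin{tikzcd}
D_{j_r}\otimes S_r\ar[r]\ar[d,"p_{j_r}\otimes S_r"']&N_{r-1}/N_r\ar[d]\\
S_r\ar[r]&N'_r/N_r
\end{tikzcd}
\]
the horizontal maps are invertible at $j_1,\dots,j_n$. So we have an exact sequence
\[
0\to Q*N_r\to Q*N'_r\to Q*S_r\to0,
\]
and the composite $Q*N_{r-1}\to Q*N'_r\to Q*S_r$ factors through $p_{j_r}\otimes(Q*S_r)$.

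The maps $\xi_{j_r}\otimes Z\colon Z\to K_{j_r}\otimes Z[1]$ are natural in $Z\in\V$, and their composites with $p_{j_r}\otimes Z$ vanish. It follows that
\[
Q*N_{r-1}\to Q*N'_r\to K_{j_r}\otimes(Q*N'_r)[1]
\]
lifts in $\Der(\V)$ to $K_{j_r}\otimes(Q*N_r)[1]$. Let $e_r\colon Q*N_r\to I$ be the restriction of $e_0$. Composing with the map $Q*N'_r\to I$, we see that $\xi_{j_r}e_{r-1}$ factors through $K_{j_r}\otimes e_r[1]$.

By induction on $r$, the map $(\xi_{j_1}\otimes\dots\otimes\xi_{j_r})e_0$ factors through $K_{j_1}\otimes\dots\otimes K_{j_r}\otimes e_r[r]$. For $r=n$ it is therefore zero. Since $e_0$ has a section, the result follows.
\end{proof}

\begin{prop}\label{compact}
The unit is compact in $\Der(\V)$ if and only if, for every sequence of covers $D_1,D_2,\dots$, we have $\xi_1\otimes\dots\otimes\xi_n=0$ for some $n$.
\end{prop}
\begin{proof}
The homotopy colimit of $I\to K_1[1]\to K_1\otimes K_2[2]\to\cdots$ has zero cohomology, so it is zero. If $I$ is compact, some finite composite therefore vanishes.

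Assume conversely that the condition holds. We claim that every chain map $T\to Y$, with $T$ a bounded complex of dualizable objects and $Y$ acyclic, factors up to homotopy through a bounded acyclic complex of dualizable objects. Replacing $Y$ by $T^*\otimes Y$, we may assume that $T=I$, so that we have a map $I\to Z^0Y$ to the cycles.

Lift this map to $D_1\to Y^{-1}$ for some cover $D_1$. The lift restricts to $K_1\to Z^{-1}Y$. After transposing, we can lift that to $K_1\otimes D_2\to Y^{-2}$ for some cover $D_2$, and so on. For every $n$, our chain map then factors through the complex
\[
R_n=(K_1\otimes\dots\otimes K_{n-1}\otimes D_n\to\dots\to K_1\otimes D_2\to D_1\to I),
\]
with $I$ in degree zero. We have $R_n\cong K_1\otimes\dots\otimes K_n[n]$ in $\Der^b(\V_d)$, and $I\to R_n$ represents $\pm\xi_1\otimes\dots\otimes\xi_n$. For some $n$ this is zero in $\Der^b(\V_d)$, so it factors up to homotopy through a bounded acyclic complex. This proves the claim.

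Now let $hY$ be the filtered colimit of the groups of homotopy classes of maps $T\to Y$, taken over the quasi-isomorphisms $T\to I$ in the bounded homotopy category of $\V_d$. The functor $h$ is homological and preserves direct sums. By the claim it vanishes on acyclic complexes, so it inverts quasi-isomorphisms. The natural map $hY\to\Hom_{\Der(\V)}(I,Y)$ is invertible for K-injective $Y$, hence for all $Y$. Thus $I$ is compact.
\end{proof}

We can now answer (A).

\begin{teo}\label{main}
Let $\V$ have the resolution property and let $\alpha$ be a regular cardinal. The following are equivalent:
\begin{enumerate}
\item $\V$ is $\alpha$-Lazard;
\item for every family of covers $(D_i)_{i<\alpha}$ there are $i_1<\dots<i_n$ with $\xi_{i_1}\otimes\dots\otimes\xi_{i_n}=0$.
\end{enumerate}
For $\alpha=\aleph_0$ they are further equivalent to:
\begin{enumerate}
\item[(3)] $I$ is compact in $\Der(\V)$.
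\end{enumerate}
\end{teo}
\begin{proof}
Example~\ref{chain} and Proposition~\ref{obstruct} show that (1) implies (2). Proposition~\ref{compact} gives the equivalence of (2) and (3) when $\alpha=\aleph_0$.

Assume (2), and let $f\colon X_0\to M$ with $X_0$ $\alpha$-presentable and $M$ $\alpha$-flat. Use Lemma~\ref{factor} at successor steps and colimits at limit steps to build a chain $(X_i)_{i<\alpha}$ of $\alpha$-presentable weights over $M$, with $X_i\to X_{i+1}$ being $D_i$-Cauchy for some cover $D_i$. Choose $i_1<\dots<i_n$ as in (2). Then $f$ is a composite of $n$ morphisms, the $r$-th of which is $D_{i_r}$-Cauchy. By Proposition~\ref{glue} with $u=1_I$, it factors through a Cauchy weight. We conclude by (F2).
\end{proof}

\begin{obs}
Suppose only that $\V$ is Grothendieck abelian and locally finitely presentable as a closed category, and that every object is a quotient of an $\aleph_0$-flat one. If $\V$ is $\aleph_0$-Lazard, its dualizable objects generate. So such a base is $\aleph_0$-Lazard if and only if it has the resolution property and satisfies (3).
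\end{obs}

For (B) it is enough to have nilpotence after passing to a further cover.

\begin{teo}\label{descent}
Let $\V$ have the resolution property. Suppose that for every cover $D$ there are a cover $E$ and $n\geq1$ with $\xi_D^{\otimes n}\otimes E=0$. Then a $\V$-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{teo}
\begin{proof}
Let $\alpha$ exceed the number of isomorphism classes of covers, and let $M\in\PC$ be $\alpha$-flat. By (F4) and Lemma~\ref{saturation}, it suffices to build $M$ from the representables by absolute and $\alpha$-filtered colimits.

There is a single cover $D$ such that every map from an $\alpha$-presentable weight to $M$ is $D$-Cauchy. Otherwise we could choose a counterexample $X_D\to M$ for each $D$, and $\bigoplus_DX_D\to M$ would contradict Lemma~\ref{factor}. Choose $E$ and $n$ for this $D$.

By Lemma~\ref{factor}, each $f\colon X\to M$ with $X$ $\alpha$-presentable is a composite of $n$ morphisms which are $D$-Cauchy. By Proposition~\ref{glue} with $u=1_E$, the map $E\otimes f$ factors through a Cauchy weight. Every map from an $\alpha$-presentable weight to $E\otimes M$ factors through some $E\otimes f$. So $E\otimes M$ is an $\alpha$-filtered colimit of Cauchy weights, by (F2).

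It remains to recover $M$. Let $J$ be the inclusion of the full subcategory of $\PC$ on the single object $E\otimes M$, and put $W=[J-,M]$. As $E$ is dualizable, $E\otimes W\cong[J-,E\otimes M]$ is representable. So the identity of $W$ is $E$-Cauchy, and $W$ is Cauchy by Lemma~\ref{local}. The counit $W*J\to M$ becomes invertible after tensoring with $E$. The functor $E\otimes-$ is exact, and it reflects zero objects because $E$ is a cover. Hence $M\cong W*J$ is an absolute colimit of $E\otimes M$.
\end{proof}

\section{Examples}\label{examples}

Condition (2) of Theorem~\ref{main} holds for every $\alpha$ if $\Ext^n(I,-)=0$ for some $n$. The case $n=1$ recovers the results of \cite{LT1} for modules and graded modules.

To read off other cases, note that under the resolution property a weight $M$ is $\aleph_0$-flat as soon as $M*-$ is exact. Indeed, powers by dualizable objects are absolute, and every finitely presentable object is a cokernel of a map between dualizable ones.

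\begin{cor}\label{schemes}
Let $X$ be a quasi-compact semi-separated scheme on which vector bundles generate $\QCoh(X)$, for instance a quasi-projective scheme over a ring. Then $\QCoh(X)$ is $\alpha$-Lazard for every $\alpha$. In particular, every flat quasi-coherent sheaf on $X$ is a filtered colimit of vector bundles of finite rank.
\end{cor}
\begin{proof}
If $X$ is covered by $n$ affine opens, the \v Cech resolution shows that $\Ext^n(\mathcal O_X,-)$ vanishes on $\QCoh(X)$. For the last claim, consider weights on the unit $\V$-category.
\end{proof}

Similarly, $\Rep(G)$ is $\alpha$-Lazard for every linear algebraic group $G$ in characteristic zero, since its cohomological dimension is that of the unipotent radical. In general the answer does depend on the cardinal.

\begin{es}
Let $\kappa$ be infinite, and let $\V$ consist of the discrete $\mathbb F_p$-linear representations of $G=\mathbb Z_p^\kappa$. Then $\V$ is $\alpha$-Lazard if and only if $\alpha>\kappa$. Indeed, $H^*(G,\mathbb F_p)$ is an exterior algebra on $\kappa$ classes of degree one, so (2) fails for $\alpha\leq\kappa$. If $\alpha>\kappa$, any family of $\alpha$ covers contains some cover $D$ infinitely often, up to isomorphism. This $D$ is inflated from a quotient $\mathbb Z_p^m$, which has cohomological dimension $m$. So $\xi_D^{\otimes(m+1)}=0$.
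\end{es}

For dg-categories the two questions have opposite answers.

\begin{cor}
Let $\V$ be the category of chain complexes over a nonzero commutative ring. Then $\V$ is not $\alpha$-Lazard for any $\alpha$. Nevertheless, a dg-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{cor}
\begin{proof}
Let $E\to I$ be the standard cover by a contractible two-term complex, whose kernel $K$ is a shift of $I$. The shifts of $E$ are projective generators, and the objects $K^{\otimes m}\otimes E$ form a projective resolution of $I$. If $\xi_E^{\otimes n}=0$, then $K^{\otimes n}$ is a retract of the contractible complex $K^{\otimes(n-1)}\otimes E$, which is impossible. So Theorem~\ref{main} gives the first claim. Since $E$ is projective, $\xi_D\otimes E=0$ for every $D$, and Theorem~\ref{descent} gives the second.
\end{proof}

For $\alpha=\aleph_0$ the first claim also follows from \cite{CH}. In algebraic geometry there may be no projective cover of the unit, but Steinberg modules can take its place.

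\begin{teo}\label{stacks}
Let $k$ be a field. Let $\V$ be $\Rep(G)$ for an affine group scheme $G$ over $k$, or $\QCoh(\mathcal X)$ for a quasi-compact quasi-separated algebraic stack $\mathcal X$ over $k$ on which vector bundles generate. Then a $\V$-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{teo}
\begin{proof}
We check the hypothesis of Theorem~\ref{descent} for a cover $D$. After splitting $\mathcal X$ into finitely many open and closed pieces, we may assume that $D$ has constant rank $r+1$.

Let $P\subseteq GL_{r+1}$ be the stabilizer of a hyperplane of $k^{r+1}$, with quotient line $L$. Our cover is the image of $k^{r+1}\otimes L^*\to k$ under an exact strong monoidal functor $\Rep(P)\to\V$. This functor is restriction along a homomorphism $G\to P$, or the associated bundle construction for the $P$-torsor of adapted frames. So it suffices to treat this one cover in $\Rep(P)$. Let $K$ be its kernel and $\xi$ its class. We need a nonzero finite-dimensional $S$ with $\xi^{\otimes n}\otimes S=0$, since then the cover $E=S^*\otimes S$ will do.

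In characteristic zero, $P$ has finite cohomological dimension and we take $S=k$. In characteristic $p$, choose $m$ with $p^m>r$ and let $S$ be the $m$-th Steinberg module of $GL_{r+1}$. The class $\xi^{\otimes n}\otimes S$ lies in $H^n(P,W_n)$, where $W_n=\End(S)\otimes K^{\otimes n}$. We show that this group vanishes for large $n$.

Let $B=T\ltimes U\subseteq P$ be a Borel subgroup and $U_m$ the $m$-th Frobenius kernel of $U$. Restriction from $P$ to $B$ is an isomorphism on cohomology \cite[II.4.7]{Jan}. The module $S$ is injective over $U_m$ \cite[II.10.2]{Jan}, and hence so is $W_n$. The Hochschild--Serre spectral sequence gives
\[
H^n(P,W_n)\cong H^n(U/U_m,W_n^{U_m})^T .
\]
By the normalized Hochschild complex, this is a subquotient of $(W_n\otimes\mathfrak m^{\otimes n})^T$, where $\mathfrak m$ is the augmentation ideal of $k[U/U_m]$.

That algebra is generated by the $p^m$-th powers of the root coordinates. So the characters of $T$ occurring in $\mathfrak m^{\otimes n}$ have height at least $np^m$ in absolute value. Those occurring in $K$ are roots, so those in $W_n$ have height at most $c+nr$ in absolute value, with $c$ independent of $n$. For $n>c$ there are therefore no nonzero $T$-invariants.
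\end{proof}

\section{Accessibility over a topos}\label{topoi}

In this section $\V$ is a Grothendieck topos with its cartesian structure, and covers are arbitrary epimorphisms $D\to1$. The terminal object is projective exactly when every cover has a section. We write $\Delta S$ for the coproduct of $S$ copies of $1$. The topos is \emph{connected} if $\V_0(1,-)$ preserves coproducts, and \emph{local} if in addition $1$ is projective.

We first describe the Cauchy weights on some simple $\V$-categories. Call $\C$ \emph{reduced} if the following holds for every $Z\neq0$: whenever $f\colon Z\to\C(a,b)$ and $g\colon Z\to\C(b,a)$ are such that $gf$ is idempotent, we have $a=b$ and $f=g=1$. The chain of any family of covers is reduced.

\begin{lema}\label{reduced}
Let $Q$ be a Cauchy weight on a reduced $\C$. Let $R_a\subseteq[ya,Q]\times[Q,ya]$ be the subobject of pairs $(v,u)$ with $vu=1_Q$. Then $\coprod_aR_a\cong1$. If $\V$ is connected, $Q$ is representable.
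\end{lema}
\begin{proof}
By (F1), composition $\coprod_a[ya,Q]\times[Q,ya]\to[Q,Q]$ is an epimorphism. Its pullback along the identity is $\coprod_aR_a\to1$, which is thus a cover.

Let $(v,u)$ and $(v',u')$ be elements of $R_a$ and $R_b$ defined over the same $Z\neq0$. Put $f=u'v$ and $g=uv'$. Then $gf=uv$ is idempotent, so $a=b$ and $u'v=1$. It follows that $v=v'u'v=v'$ and $u'=u'vu=u$. So the cover is also a monomorphism, hence invertible.

If $\V$ is connected, some $R_a$ has a global element $(v,u)$. The previous paragraph shows that $uv=1$, so $Q\cong ya$.
\end{proof}

A small Cauchy complete $\V$-category cannot refute (B), since the index of accessibility may be taken larger than its size. We need one large $\V$-category which contains chains of every length.

\begin{prop}\label{ordinals}
Let $\V$ be connected and let $D\to1$ be a cover without a section. There is a Cauchy complete and conically accessible $\V$-category $\A$ which fails to have $\alpha$-flat colimits for every $\alpha$.
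\end{prop}
\begin{proof}
Let $\W$ be the category of ordinals and strictly increasing maps. An element of $\W(a+1,b)$ is a map $f\in\W(a,b)$ together with an element $m\in b$ greater than all values of $f$. The objects of $\A$ are the ordinals, and
\[
\A(a,b)=\Delta\W(a,b)\ +\ \Delta\W(a+1,b)\times D .
\]
In the internal language, a morphism is either a map $f$ or a \emph{marked} map $(f,m,d)$ with $d\in D$. Unmarked maps compose as in $\W$, and
\[
g\circ(f,m,d)=(gf,g(m),d),\qquad (g,n,e)\circ f=(g,n,e)\circ(f,m,d)=(gf,n,e).
\]
So the composite of a string of morphisms takes its marking from the last marked factor, transported along the later factors. In particular composition is associative. Since $\V$ is connected and $D$ has no global element, the underlying category of $\A$ is $\W$.

\emph{$\A$ is Cauchy complete.} If there are morphisms $a\to b$ and $b\to a$ over some $Z\neq0$, then $a=b$. There are no marked endomorphisms, because $\W(a+1,a)$ is empty. An idempotent injection is an identity, and ordinals have no nontrivial automorphisms. Hence $\A$ is reduced. Any small diagram in $\A$ factors through a small full subcategory, and the left Kan extension of a Cauchy weight is Cauchy. By Lemma~\ref{reduced} that extension is representable, so the colimit exists.

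\emph{$\A$ is conically accessible.} Fix a generating set of $\V_0$. Choose an uncountable $\beta$ greater than the number of sets of subobjects of each generator $G$. We claim that $\Delta$ preserves inverse limits over $\beta$-directed posets. Let $x_i\colon G\to\Delta S_i$ be a compatible family. Each $x_i$ partitions $G$ into its nonzero fibres. There are fewer than $\beta$ partitions, so one of them occurs for a cofinal set of indices. Each of its parts determines an element of $\lim S_i$, and these define a lift $G\to\Delta\lim S_i$. Two lifts agree on each nonzero part of a common refinement of their partitions, so the lift is unique.

The category $\W$ has $\beta$-directed colimits, computed as for linear orders, since $\beta$ is uncountable. They are preserved by $a\mapsto a+1$. So the functor
\[
S(a,b)=\W(a,b)+\W(a+1,b)
\]
sends them to limits in the first variable. When $a<\beta$, it preserves them in the second variable. Now $\A(a,b)$ is the pullback of $1+D\to1+1$ along $\Delta S(a,b)\to1+1$. By the claim, $\A(a,b)$ has the same two properties. Thus $\A$ has $\beta$-filtered colimits, and $\A(a,-)$ preserves them for $a<\beta$. Finally, every ordinal is the $\beta$-directed colimit of its subsets of size less than $\beta$.

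\emph{$\A$ lacks $\alpha$-flat colimits.} Let $\C$ be the chain of $\alpha$ copies of $D$, and $M$ the $\alpha$-flat weight of Example~\ref{chain}. Define $H\colon\C\to\A$ by $H(j)=j+1$. For $i<j$, send $d\in\C(i,j)$ to $(\iota,j,d)$, where $\iota$ is the inclusion. An $M$-weighted cocone on $H$ with vertex $c$ consists of global elements $h_j$ of $\A(j+1,c)$, and it satisfies
\[
h_1\circ(\iota,1,d)=h_0\qquad(d\in D).
\]
The left side is marked, while the global element $h_0$ is not. Since $D\neq0$, there is no such cocone. So $M*H$ does not exist.
\end{proof}

\begin{teo}\label{topos}
A Grothendieck topos $\V$ is $\alpha$-Lazard if and only if its terminal object is projective. If $\V$ is connected, this holds if and only if every Cauchy complete and conically accessible $\V$-category is accessible.
\end{teo}
\begin{proof}
Suppose that $1$ is projective; in the connected case this direction is due to \cite{LT1}. Let $f\colon X\to M$ with $X$ $\alpha$-presentable and $M$ $\alpha$-flat. By (F1), $f$ lifts to a global element of $\coprod_cMc\times[X,yc]$. This gives a decomposition $1=\coprod_cU_c$ and a factorization of $f$ through $Q=\coprod_cU_c\times yc$. Under $\V_0\simeq\prod_c\V_0/U_c$, the functor $Q*-$ is evaluation at $c$ over each $U_c$. So it is continuous, and $Q$ is Cauchy. By (F2), $\V$ is $\alpha$-Lazard for every $\alpha$. The statement on accessibility follows from (F4) and Lemma~\ref{saturation}.

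Suppose that $\V$ is $\alpha$-Lazard, and let $D$ be a cover. Let $M$ be the weight of Example~\ref{chain} on the chain $\C$ of $\alpha$ copies of $D$. The map $y0+y1\to M$ factors through a Cauchy weight $Q$. In the notation of Lemma~\ref{reduced}, composition then gives maps $R_a\to\C(0,a)\times\C(1,a)$. The target is initial if $a=0$, and projects to $D$ otherwise. We obtain a global element $1\cong\coprod_aR_a\to D$, so $1$ is projective.

The remaining implication is Proposition~\ref{ordinals}.
\end{proof}

For example, the topos of presheaves on a connected small category with split idempotents satisfies (B) if and only if that category has a terminal object. So (B) holds over simplicial sets and reflexive graphs. It fails over semi-simplicial sets, over directed graphs, and over $G$-sets for every nontrivial group $G$.

\begin{obs}
We do not know whether the hypothesis of Theorem~\ref{descent} is necessary for (B). We have also not settled (B) for disconnected topoi, or either question for bases such as Banach spaces, which belong to neither of our two families.
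\end{obs}

\end{document}
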